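\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\bPi}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\bDelta}[1]{\boldsymbol{\Delta}^1_{#1}}
\newcommand{\dd}{\boldsymbol{\delta}^1_3}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\Coll}{Coll}

\begin{document}
\title{The level-3 sharp is not remarkable:\\ a corrected axiomatization of $0^{3\#}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu characterized $0^{3\#}$ as the unique iterable, remarkable, level $\leq2$ correct level-3 EM blueprint. We prove that no level-3 EM blueprint is remarkable, and that $0^{3\#}$ is not level $\leq2$ correct. We then replace the failing axioms by one inequality. The result is a $\Pi^1_4$ definition of $0^{3\#}$ whose uniqueness needs only $\bDelta2$-determinacy.
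\end{abstract}

\section{Introduction}

Zhu \cite{II} defined $0^{3\#}$ as the theory of $L_{\dd}[T_3]$ with its level-3 indiscernibles, and proved it many-one equivalent to $M_2^\#$. Theorem 5.25 of \cite{III} asserts that, under $\bPi3$-determinacy, $0^{3\#}$ is the unique iterable, remarkable, level $\leq2$ correct level-3 EM blueprint. Question 5.26 there asks for the optimal lightface form: under $\bDelta2$-determinacy, is the existence of such a blueprint equivalent to that of an iterable $M_2^\#$, and to $\Pi^1_3$-determinacy? The theorem is false, and the answer to the question is no.

\begin{theorem}\label{thm:A}
No level-3 EM blueprint is remarkable. Moreover, if $\Gamma$ is a weakly remarkable level-3 EM blueprint and $\Gamma(R^0)$ says that its constant is not measurable, then $\Gamma$ is not level $\leq2$ correct.
\end{theorem}

This is proved in ZFC, without assuming iterability. Our replacement for the failing axioms is \emph{boundedness} (Definition~\ref{def:bounded}).

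\begin{theorem}\label{thm:B}
Assume $\bDelta2$-determinacy. There is at most one iterable, weakly remarkable, bounded level-3 EM blueprint, and being such a blueprint is a $\Pi^1_4$ property. Under $\bPi3$-determinacy, $0^{3\#}$ is such a blueprint.
\end{theorem}

Theorem~\ref{thm:A} also refutes \cite[Theorem 5.28]{III}, which we repair in Corollary~\ref{cor:bold}, and \cite[Theorem 6.12]{III}, since the tree $T_4$ defined there has no infinite branch. The proof of the level-4 Kechris--Martin theorem in \cite{III} uses the failing axioms; we make no claim against that theorem itself. The results of \cite{I,II} are not affected. Notation follows \cite{III}, and numbers refer to its version of June 2017.

\section{A guide to the counterexample}

This section is informal and is not used later. Assume AD, and let $c$ be a typical ordinal below $\dd$ of cofinality $\omega_1$. The $\omega_1$-club measure on $\dd$ reflects to a normal measure of $L[T_3]$ on $c$, which concentrates on measurable cardinals. So $c$ has Mitchell order at least 2. This is a first order fact about $c$, so it holds even in the EM model of the one-node tree $R^1$.

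Remarkability says that, in that model, iterating the measure of order zero $\omega_1$ times exhausts the direct limit image of $c$. A measure of higher order moves $c$ further.

The faulty step in \cite{III} is the implication $3\Rightarrow1$ of Lemma 5.21. Lemma 5.20 there identifies a certain hull with the EM model of $R^1\otimes T$. The implication uses this identification for a larger tree $Y$. But then the hull omits the copies in $Y\otimes T$ of the children of the given node. The passage from $Y\otimes T$ to $Y\otimes_yT$ before Lemma 5.24 has the same defect.

\section{More on level-3 EM blueprints}

\subsection{The axioms}

A \emph{blueprint} is a level-3 EM blueprint, and a \emph{mouse} is a countable $\Pi^1_3$-iterable mouse. We drop the underlining of formal symbols. The level $\leq2$ tree $Q^1$ has one level-1 node $(0)$ and trivial level-2 component. Put $j=j^{Q^1}$, and let $\mu$ be the club measure on $\omega_1$. For $i\leq 2$, the level-3 tree $R^i$ has one node, of degree $i$.

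A blueprint $\Gamma$ assigns to each finite level-3 tree $Y$ a complete theory $\Gamma(Y)$ with constants $c_y$, $y\in\dom(Y)$. It extends ZFC $+\,V=K\,+$ ``$V$ is closed under $M_1^\#$'' $+$ ``there is no strong cardinal''. We use the following parts of \cite[Definition 5.5]{III}.

\begin{itemize}
\item[(B1)] The maps $j^T$ and $\sigma^T$, for $\sigma$ factoring finite level $\leq2$ trees $(X,T)$, are definable elementary embeddings and respect composition. Also $j^T\circ j^Q=j^{T\otimes Q}$, $\ j^Q(\sigma^T)=(Q\otimes\sigma)^{Q\otimes T}$, and $\sigma^T$ restricts to $(\sigma\otimes Q)^{T\otimes Q}$.
\item[(B2)] Let $\xi$ be a cardinal strong cutpoint and $\mathcal K=K|\xi$. In $V^{\Coll(\omega,\xi)}$, for each $\Pi^1_2$-wellfounded $T$, the map $j^T:\mathcal K\to j^T(\mathcal K)$ is essentially an iteration map between mice. In particular $\pi_{j^T(\mathcal K),\infty}\circ j^T=\pi_{\mathcal K,\infty}$.
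\item[(B3)] (Coherency.) If $\rho$ factors $(S,Y,T)$, then $\Gamma(Y)$ says that $j^T(V)$ satisfies each sentence of $\Gamma(S)$, with $c_t$ interpreted as $c^T_{\rho(t)}$.
\end{itemize}

The collapse in (B2) has to make $j^T(\mathcal K)$ countable. So here and below we require the axioms only for those $\xi$ fixed by every $j^Q$. This can only weaken them. There are arbitrarily large successor cardinals of this kind: take $\xi=\eta^+$, where $\eta$ has cofinality $\omega$, is a limit of cardinal strong cutpoints, and is closed under every $j^Q$. By the definition of the symbol $j$, the extension satisfies
\begin{equation}\label{eq:j}
\pi_{\mathcal K,\infty}(j(x))=j_\mu(\pi_{\mathcal K,\infty}(x))\qquad(x\in\mathcal K),
\end{equation}
where $j_\mu$ is its own ultrapower map by $\mu$.

For weakly remarkable $\Gamma$ and a node $t$ of length 1, \cite[Lemma 5.15]{III} gives the following.

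\begin{itemize}
\item[(W1)] If $\vec s$ and $\vec s\,'$ are shifts of each other, both $\geq_0t$, and $\tau$ is a Skolem term, then $\Gamma$ contains $\tau(c_{\vec s})<c_t\to\tau(c_{\vec s})=\tau(c_{\vec s\,'})$.
\item[(W2)] $\Gamma$ contains ``$c_t$ is inaccessible'' and the scheme $K|c_t\prec V$.
\end{itemize}

Now we recall the axioms to be refuted. For $x\in j(V)$ and finite $T$, let $H^T_x$ be the collapse of the Skolem hull in $j^T(V)$ of
\begin{equation}\label{eq:hull}
\ran(j^T)\cup\{\sigma^{T\otimes Q}(x):Q\text{ is finite and }\sigma\text{ factors }(Q^1,T\otimes Q)\}.
\end{equation}
This is $H^T_{Q^1,x}$ of \cite{III}. It is also $H^T_{1,x}$, whose extra generators $j^T(j^Q(x))$ lie in $\ran(j^T)$. For infinite $T$ take the direct limit. Let $k^T_x:V\to H^T_x$ be the canonical embedding. In $V^{\Coll(\omega,\xi)}$, when $T\supseteq Q^1$ and $\br{1,(0)}_T=\alpha$, put
\[
F_x(\alpha)=\pi_{k^T_x(\mathcal K),\infty}(\bar x),\qquad\text{where $\bar x$ is the collapse of }j^{Q^1,T}(x).
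\]
Remarkability \cite[Definition 5.19]{III} includes weak remarkability, (R0) and (R1) below. Level $\leq2$ correctness \cite[Definition 5.22]{III} includes (C).

\begin{itemize}
\item[(R0)] $\Gamma(R^0)$ says that its constant is not measurable.
\item[(R1)] $\Gamma(R^1)$ says of its constant $c$ that $F_c(\alpha)$ does not depend on $T$, and that $\sup_{\alpha<\omega_1}F_c(\alpha)=\pi_{\mathcal K,\infty}(c)$.
\item[(C)] If $Y_{\tree}(y)=Q^1$, then $\Gamma(Y)$ says of $a=c_y$ that $F_a(\alpha)$ does not depend on $T$, and that $[F_a]_\mu=\pi_{\mathcal K,\infty}(a)$.
\end{itemize}

Under $\bPi3$-determinacy, $0^{3\#}$ is an iterable, weakly remarkable blueprint \cite[Lemmas 5.6, 5.9, 5.14]{III}. It satisfies (R0), since the measurable cardinals of the direct limit $M^-_{2,\infty}=L_{\dd}[T_3]$ have uncountable cofinality \cite{Steel95,Steel10}.

\subsection{The measures carried by an indiscernible}

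Fix a weakly remarkable blueprint $\Gamma$ satisfying (R0). Let $Y$ be the extension of $R^1$ with nodes $r=((0))$, $s=((0),(0))$, $y=((0),(1))$, where
\[
Y(s)=(Q^1,(1,(1),\emptyset)),\qquad Y(y)=(Q^1,(0,-1,\emptyset)).
\]
So $\rep(Y)$ consists of $\omega_1$ blocks followed by the point $r$. Each block contains a point $s$ of cofinality $\omega_1$ and then a point $y$ of cofinality $\omega$.

Work in a model of $\Gamma(Y)$, and put $c=c_r$, $d=c_s$, $a=c_y$. By (W2), $\sup j''c=c$. The order axiom of \cite[Definition 5.5]{III} gives
\[
c<d<a<j(c).
\]
For $x\in\{c,d,a\}$ let $U_x=\{A\subseteq c:x\in j(A)\}$. This is an ultrafilter containing the final segments of $c$.

Let $P_n$ be a level $\leq2$ tree with $n$ level-1 nodes and trivial level-2 component. Let $\sigma_{i,n}$ factor $(Q^1,P_n)$ by sending $(0)$ to the $i$-th node, and put $x_{i,n}=\sigma_{i,n}^{P_n}(x)$.

Let $S_{x,n}$ consist of $n$ childless nodes $t_1,\dots,t_n$ of length 1, followed by a copy of $Y$. The $t_i$ have degree 1 if $x=d$, and degree 0 otherwise. Let $\mathbf x$ be the $Y$-description of $r^\frown(-1)$, $s$ or $y$, according as $x$ is $c$, $d$ or $a$. The map that sends $t_i$ to $(\mathbf x,\sigma_{i,n})$, and acts as $\mathrm{id}_{Y,*}$ on the copy of $Y$, factors $(S_{x,n},Y,P_n)$. So by (B3),
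\begin{equation}\label{eq:coh}
\bigl(j^{P_n}(V);\ x_{1,n},\dots,x_{n,n},\ j^{P_n}(c,d,a)\bigr)\models\Gamma(S_{x,n}).
\end{equation}

\begin{lemma}\label{lem:fubini}
For $A\subseteq c^n$, $(x_{1,n},\dots,x_{n,n})\in j^{P_n}(A)$ iff $A$ belongs to the Fubini power $U_x^n$.
\end{lemma}
\begin{proof}
Use induction on $n$. We have $P_n\cong Q^1\otimes P_{n-1}$. Put $j'=j^{P_{n-1}}$. By (B1),
\[
j^{P_n}=j\circ j',\qquad x_{1,n}=j(j')(x),\qquad x_{i+1,n}=j(x_{i,n-1}).
\]
So $(x_{1,n},\dots,x_{n,n})\in j^{P_n}(A)$ iff $U_x$ contains
\[
\{\alpha<c:(j'(\alpha),x_{1,n-1},\dots,x_{n-1,n-1})\in j'(A)\}.
\]
By induction, this is the set of $\alpha$ whose section $A_\alpha$ is in $U_x^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:normal}
$U_c$, $U_d$ and $U_a$ are normal measures on $c$. Both $U_c$ and $U_a$ concentrate on nonmeasurable cardinals. $U_d$ contains the set $Z$ of those $\alpha<c$ that are critical points of total extenders on the $K$-sequence.
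\end{lemma}
\begin{proof}
Suppose $U_x$ is not normal. Let $f:c\to c$ be the $<_K$-least function with $j(f)(x)<x$ that is constant on no set in $U_x$. Then $f$ is a Skolem term in $c,d,a$. Put $f'=j^{P_2}(f)$. Applying $\sigma_{1,2}^{P_2}$ gives $f'(x_{1,2})<x_{1,2}$.

In $S_{x,2}$, the node $t_2$ followed by the copy of $Y$ is a shift of $t_1$ followed by that copy. By \eqref{eq:coh} and (W1), $f'(x_{1,2})=f'(x_{2,2})$. By Lemma~\ref{lem:fubini}, $f(\alpha)=f(\beta)$ for $U_x^2$-almost every $(\alpha,\beta)$. So $f$ is constant on a set in $U_x$, a contradiction.

By \eqref{eq:coh} for $n=1$ and (R0), neither $c$ nor $a$ is measurable in $j(V)$. This proves the second assertion.

Finally, $j$ is discontinuous at $c$. By (B2), so is some iteration map of $K|\xi$, for large $\xi$. As $c$ is regular, $c$ is the critical point of a total extender on the $K$-sequence. This statement belongs to $\Gamma(R^1)$. By \eqref{eq:coh} it holds of $d$ in $j(V)$, so $Z\in U_d$.
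\end{proof}

\begin{lemma}\label{lem:linear}
Suppose $T$ is $\Pi^1_2$-wellfounded and has trivial level-2 component. Then $k^T_x$ is the linear iteration of $V$ by $U_x$ along the level-1 nodes of $T$. If $T\supseteq Q^1$, then $\bar x$ is one of its critical points.
\end{lemma}
\begin{proof}
Suppose first that $T=P_n$. The level-1 component of $T\otimes Q$ is that of $T$ followed by that of $Q$. Let $\sigma$ be as in \eqref{eq:hull}, and apply (B1). If $\sigma$ sends $(0)$ to the $i$-th node of $T$, then $\sigma^{T\otimes Q}(x)=j^T(j^Q)(x_{i,n})$. This is definable from $x_{i,n}$ over $j^T(V)$, and equals $x_{i,n}$ when $Q=Q^0$. If $\sigma$ sends $(0)$ to a node of $Q$, then $\sigma^{T\otimes Q}(x)\in\ran(j^T)$.

So the hull is generated by $\ran(j^T)$ and $x_{1,n},\dots,x_{n,n}$. By Lemmas~\ref{lem:fubini} and~\ref{lem:normal}, its collapse is the $n$-th iterate of $V$ by $U_x$, and the $x_{i,n}$ collapse to the critical points. The maps between these hulls preserve the generators. The general case follows by taking the direct limit.
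\end{proof}

\section{On remarkability}

We use the Dodd--Jensen lemma \cite{Steel10} in the following form. If $k:\mathcal M\to\mathcal N$ is an elementary embedding between mice, then
\begin{equation}\label{eq:DJ}
\pi_{\mathcal M,\infty}(\alpha)\leq\pi_{\mathcal N,\infty}(k(\alpha))\quad\text{for all ordinals }\alpha\in\mathcal M.
\end{equation}
Suppose in addition that $\phi\circ k$ is essentially an iteration map, for some elementary $\phi$. Applying \eqref{eq:DJ} to both $k$ and $\phi$ gives $\pi_{\mathcal N,\infty}\circ k=\pi_{\mathcal M,\infty}$.

\begin{lemma}\label{lem:count}
Assume $\bDelta2$-determinacy. Let $\mathcal K\models\mathrm{ZFC}^-$ be a mouse in which $c$ is inaccessible. Put $\pi=\pi_{\mathcal K,\infty}$ and
\[
C=\bigcap\{\pi(D):D\in\mathcal K\text{ is a club in }c\}.
\]
\begin{enumerate}
\item If $\nu\in C$ is the critical point of a total extender on the $\mathcal K_\infty$-sequence, then $C\cap\nu$ is uncountable.
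\item Let $U\in\mathcal K$ be a normal measure on $c$ concentrating on nonmeasurable cardinals. Let $k:\mathcal K\to\mathcal H$ be a countable linear iteration by $U$, with critical points $\kappa_\beta$, $\beta<\lambda$. Suppose that $\mathcal H$ is a mouse and $\pi_{\mathcal H,\infty}\circ k=\pi$. Then $C\cap\pi_{\mathcal H,\infty}(\kappa_\beta)$ is countable for every $\beta<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Choose an iteration map $i:\mathcal K\to\mathcal K'$ and $\bar\nu$ with $\pi_{\mathcal K',\infty}(\bar\nu)=\nu$. For each club $D\in\mathcal K$, $\bar\nu$ is a limit point of $i(D)$, because the limit points of $D$ also form a club. Given $\alpha<\omega_1$, iterate $\mathcal K'$ linearly $\alpha$ times by a total extender with critical point $\bar\nu$. Every critical point lies in the image of every $i(D)$. The direct limit map sends the critical points to a subset of $C\cap\nu$ of order type $\alpha$.

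2. Put $\pi'=\pi_{\mathcal H,\infty}$. Suppose $\zeta\in C$, and $\beta<\lambda$ is least with $\zeta\leq\pi'(\kappa_\beta)$. It suffices to show $\zeta=\pi'(\kappa_\beta)$.

Each $\eta<\kappa_\beta$ equals $k(f)(\kappa_{\beta_1},\dots,\kappa_{\beta_n})$ for some $f:c^n\to c$ in $\mathcal K$ and $\beta_1,\dots,\beta_n<\beta$. Since $\zeta\in C$, it is closed under $\pi(f)$. By the choice of $\beta$, it exceeds each $\pi'(\kappa_{\beta_i})$. Hence $\pi'(\eta)<\zeta$. But $\kappa_\beta$ is regular and not measurable in $\mathcal H$, so $\pi'$ is continuous at $\kappa_\beta$. Thus $\pi'(\kappa_\beta)\leq\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Gamma$ be weakly remarkable and satisfy (R0). We show that $\Gamma(Y)$ refutes the statements in (R1) and (C). This suffices, as $\Gamma(R^1)\subseteq\Gamma(Y)$.

In a model of $\Gamma(Y)$, fix a successor cardinal $\xi>j(c)^{++}$ as in (B2), and put $\mathcal K=K|\xi$. Argue in $V^{\Coll(\omega,\xi)}$, which satisfies $\bDelta2$-determinacy because $V$ is closed under $M_1^\#$. Let $\pi$ and $C$ be as in Lemma~\ref{lem:count}.

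By Lemma~\ref{lem:normal}, $d\in j(Z\cap D)$ for each club $D\subseteq c$ in $\mathcal K$. So by (B2), $\pi_{j(\mathcal K),\infty}(d)\in C\cap\pi(Z)$. Put
\[
\nu=\min(C\cap\pi(Z))<\pi(c).
\]
By Lemma~\ref{lem:count}(1), $C\cap\nu$ is uncountable.

Let $x\in\{c,a\}$. We may assume that $F_x$ does not depend on $T$, since otherwise the corresponding axiom already fails. As $\br{1,(0)}_T$ depends only on the level-1 component of $T$, we can compute $F_x(\alpha)$ from a tree $T$ with trivial level-2 component. The structure $\mathcal H=k^T_x(\mathcal K)$ embeds elementarily into $j^T(\mathcal K)$, and the composite map from $\mathcal K$ is $j^T$. By (B2) and \eqref{eq:DJ}, $\mathcal H$ is a mouse and $\pi_{\mathcal H,\infty}\circ k^T_x=\pi$. By Lemmas~\ref{lem:normal}, \ref{lem:linear} and~\ref{lem:count}(2), $C\cap F_x(\alpha)$ is countable. Therefore
\[
F_c(\alpha)<\nu\quad\text{and}\quad F_a(\alpha)<\nu\qquad\text{for all }\alpha.
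\]
So $\sup_\alpha F_c(\alpha)\leq\nu<\pi(c)$, and (R1) fails.

Next write $\pi(d)=[G]_\mu$. By \eqref{eq:j}, $\pi(d)\in j_\mu(\pi(Z\cap D))$ for each of the countably many clubs $D\subseteq c$ in $\mathcal K$. Hence $G(\alpha)\in C\cap\pi(Z)$ for $\mu$-almost every $\alpha$. For these $\alpha$ we have $F_a(\alpha)<\nu\leq G(\alpha)$. So $[F_a]_\mu<\pi(d)<\pi(a)$, and (C) fails.
\end{proof}

The continuity of the indiscernibles, asserted in \cite[Lemma 5.21]{III}, fails at the first ordinal of uncountable cofinality.

\begin{corollary}
Assume $\bPi3$-determinacy. Then $\sup_{\gamma<\omega_1}c^{(3)}_\gamma<c^{(3)}_{\omega_1}$.
\end{corollary}
\begin{proof}
Let $R$ be $\Pi^1_3$-wellfounded and universal based on $R^1$. Let $\mathcal K$ be the EM model of $0^{3\#}(R)$, and $c$ the constant of $R^1$. Then $\pi_{\mathcal K,\infty}(c)=c^{(3)}_{\omega_1}$. The existence of some $d<j(c)$ as in Lemma~\ref{lem:normal} is a first order property of $c$, so it holds in $\mathcal K$. The linear iterates of $\mathcal K$ by $U_c$ are the EM models obtained by putting nodes of degree 0 in front of $R$, and the critical points interpret these nodes. Repeat the preceding proof in $V$, with \cite[Lemma 5.10]{III} in place of (B2). It bounds the direct limit images of all these constants by one $\nu<c^{(3)}_{\omega_1}$.
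\end{proof}

\section{The bounded level-3 sharp}

Throughout this section we assume $\bDelta2$-determinacy. Put $A_x=L_{\kappa_3^x}[T_2,x]$. We use the following facts, recalled in \cite[Section 2.1]{II}.

\begin{itemize}
\item[(K1)] (Becker, Kechris, Martin.) A set of pairs $(\zeta,x)\in u_\omega\times\mathbb R$ is $\Pi^1_3$ iff it is uniformly $\Sigma_1$ over $A_x$. Both $\Pi^1_3$ and $\Sigma^1_3$ are closed under quantification over $u_\omega$.
\item[(K2)] A $\Sigma^1_3(x,{<}u_\omega)$ wellfounded relation on $\mathbb R$ has rank below $\kappa_3^x$.
\end{itemize}

Each element of $A_x$ is $\Sigma_1$-definable from $T_2$, $x$ and an ordinal below $u_\omega$. We call such a definition a \emph{name}. Each ordinal of $A_x$ is the type of a wellordering, in $A_x$, of a subset of $u_\omega$.

\subsection{The boundedness axiom}

\begin{definition}
Let $z$ be a real. A \emph{$z$-operator} is a $\Sigma^1_3(z)$ set $W$ of triples $(Y,p,q)$ whose section $W_Y$ is a wellfounded relation on $\mathbb R$ whenever $Y$ is a $\Pi^1_3$-wellfounded level-3 tree. Put
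\[
e_W(\beta)=\sup\{\rank(W_Y):Y\text{ is $\Pi^1_3$-wellfounded and }\br\emptyset_Y\leq\beta\}.
\]
Let $C_z$ be the set of ordinals in the interval $(u_\omega,\dd)$ that are closed under ordinal multiplication and under $e_W$ for every $z$-operator $W$.
\end{definition}

\begin{lemma}\label{lem:club}
Suppose $x\geq_Tz$.
\begin{enumerate}
\item If $W$ is a $z$-operator, then $\kappa_3^x$ is closed under $e_W$. The relation $e_W(\beta)\leq\eta$ is $\Sigma_1$ over $A_x$, uniformly in $x$ and an index for $W$.
\item If $x$ also computes the set of indices of $z$-operators, then $C_z$ contains a club of $\kappa_3^x$ whose enumeration is $\Delta_1$ over $A_x$ and has $\kappa_3^x$ many fixed points.
\end{enumerate}
In particular, $C_z$ is a club in $\dd$.
\end{lemma}
\begin{proof}
1. Let $\beta,\eta<\kappa_3^x$. The statement that $\rep(Y)$ is wellordered of type at most $\beta$ is $\Delta_1$ over $A_{x\oplus Y}$. By (K1) it is $\Delta^1_3$ in $x$, $Y$ and a name for $\beta$. Applying (K2) to the disjoint sum of the corresponding relations $W_Y$ gives $e_W(\beta)<\kappa_3^x$.

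Let ${<^*}\in A_x$ wellorder a subset of $u_\omega$ in type $\eta+1$. By (K1) and the recursion theorem, there is a $\Sigma^1_3$ relation $P$, uniform in the parameters, with
\[
P(p,\zeta)\iff\forall\zeta'<^*\zeta\ \exists q\ (q\mathrel{W_Y}p\wedge P(q,\zeta')).
\]
By induction on $<^*$, $P(p,\zeta)$ says that the $W_Y$-rank of $p$ is at least the $<^*$-rank of $\zeta$. So $\rank(W_Y)\leq\eta$ is $\Pi^1_3$ in $x$, $Y$ and a name for $\eta$. Hence $e_W(\beta)\leq\eta$ is $\Pi^1_3$ in $x$ and the names. Apply (K1).

2. By $\Sigma_1$-collection and uniformization, there is a total $\Sigma_1$ function $h$ on $\kappa_3^x$ such that $h(\beta)$ is at least $u_\omega+\beta^2$ and at least every $e_W(\beta)$. The nonzero closure points of $h$ lie in $C_z$. By $\Sigma_1$-recursion, they and the fixed points of their enumeration both have order type $\kappa_3^x$.
\end{proof}

Let $\Gamma$ be iterable and weakly remarkable, and let $Y$ be $\Pi^1_3$-wellfounded. Recall that $\mathcal M^*_{\Gamma,Y}$ is $K|c_t$ computed in the EM model of a tree that is universal above $t$ and agrees with $Y$ below $t$. We use three results of \cite{III}, all proved before remarkability is introduced there.

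\begin{itemize}
\item[(E1)] $\mathcal M^*_{\Gamma,Y}$ is a full mouse with cofinally many cardinal strong cutpoints (Lemmas 5.15 and 5.17).
\item[(E2)] $\pi_{\mathcal M^*_{\Gamma,Y},\infty}(c_y)$ depends only on $Q=Y_{\tree}(y)$ and $\gamma=\br y_Y$. It is denoted $c_{\Gamma,Q,\gamma}$, and is strictly increasing in the ordinals $\gamma$ respecting $Q$ (the discussion after Lemma 5.17).
\item[(E3)] If $\vec\gamma$ respects a finite level-3 tree $R$, then some $\Pi^1_3$-wellfounded $Y\supseteq R$ has $\br r_Y=\gamma_r$ for all $r\in\dom(R)$ (Lemma 4.79).
\end{itemize}

As in \cite{III}, $C^{Y\uparrow}$ is the set of continuous order preserving maps $F:\rep(Y)\to C$ in $\mathbb L_{\dd}[T_2]=\bigcup_xA_x$. The ordinal $[F]^Y_y$ is represented modulo $\mu^{Y_{\tree}(y)}$ by $\vec\beta\mapsto F(\vec\beta\oplus_Yy)$. We identify $\Gamma$ with a real.

\begin{definition}\label{def:bounded}
An iterable, weakly remarkable blueprint $\Gamma$ is \emph{bounded} iff
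\[
\pi_{\mathcal M^*_{\Gamma,Y},\infty}(c_y)\leq[F]^Y_y
\]
whenever $Y$ is $\Pi^1_3$-wellfounded, $y\in\dom(Y)$ and $F\in(C_\Gamma)^{Y\uparrow}$.
\end{definition}

\begin{lemma}\label{lem:complexity}
$C_z$ is $\Sigma^1_4(z)$ in the codes. The set of iterable, weakly remarkable, bounded blueprints is $\Pi^1_4$.
\end{lemma}
\begin{proof}
The relation $w=M_1^\#(x)$ is $\Pi^1_3$, and it implies $A_x\in A_w$. So by (K1), truth in $A_x$ is $\Delta^1_4$ in $x$ and names for the parameters.

Let $x\geq_Tz$, and let $B\in A_x$ be a set of multiplicatively closed ordinals above $u_\omega$. Then $B\subseteq C_z$ iff for each index of a $\Sigma^1_3(z)$ set $W$, either $W$ is not a $z$-operator, or
\[
A_x\models\forall\xi\in B\ \forall\beta<\xi\ \exists\eta<\xi\ (e_W(\beta)\leq\eta).
\]
Here we use the formula of Lemma~\ref{lem:club}(1). Both alternatives are $\Sigma^1_4$. This gives the first assertion.

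Being a weakly remarkable blueprint is arithmetical, and iterability is $\Pi^1_4$. A failure of boundedness is witnessed by $Y$, $y$, a real $x\geq_T\Gamma\oplus Y$ and a name for some $F\in A_x$. The condition $F\in(C_\Gamma)^{Y\uparrow}$ is $\Sigma^1_4$ by the above. The right side of the inequality is computed in $A_x$. The left side is a rank in a $\Delta^1_3(x)$ prewellordering, so it is computed in $A_{M_1^\#(x)}$ by \cite[Corollary 4.8]{III}. Thus failure of boundedness is $\Sigma^1_4$.
\end{proof}

\subsection{Existence}

The next lemma is an effective form of Martin's partition argument; see \cite{Jackson}.

\begin{lemma}\label{lem:homog}
Assume $\bPi3$-determinacy and put $z=0^{3\#}$. If $R$ is a finite level-3 tree and $F\in(C_z)^{R\uparrow}$, then $(M^-_{2,\infty};[F]^R)\models0^{3\#}(R)$.
\end{lemma}
\begin{proof}
Recall that $M^-_{2,\infty}=L_{\dd}[S_3]$. By \cite[Lemma 4.29]{III} and its proof, $S_3$ and the level $\leq2$ ultrapowers are, below $\kappa_3^x$, uniformly $\Delta_1$ over $A_x$. Fix a formula $\varphi$. Let $R^+$ be $R$ followed by a node $t$ of length 1 and degree 0. We first show that the statement
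\begin{equation}\label{eq:colour}
L_{\gamma_t}[S_3]\models\varphi\bigl((\gamma_r)_{r\in\dom(R)}\bigr)
\end{equation}
has the same truth value for all $\vec\gamma\in[C_z]^{R^+\uparrow}$.

Choose $n$ such that $\rep(R^+)$ has type less than $u_n$, and write $\|p\|$ for the rank of $p\in\rep(R^+)$. Use Kunen's $\Delta^1_3$ coding of the subsets of $u_\omega$ in $\mathbb L_{\dd}[T_2]$ \cite[Section 2.5]{II} to regard each real $v$ as a sequence of relations on $u_\omega$, indexed by $\alpha<u_n$. Let $|v|_\alpha$ be the type of the $\alpha$-th relation if it is a wellordering, and $\infty$ otherwise.

Consider the game in which I plays $v$ and II plays $w$. If there is a least $\alpha$ with $\max(|v|_\alpha,|w|_\alpha)=\infty$, then I wins iff $|v|_\alpha<\infty$. Otherwise put
\[
H(\alpha)=\sup_{\alpha'<\alpha}\max(|v|_{\alpha'},|w|_{\alpha'}),\qquad
\gamma_r=\bigl[\vec\beta\mapsto H(\|\vec\beta\oplus_{R^+}r\|)\bigr].
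\]
In this case I wins iff the parameters in \eqref{eq:colour} belong to $L_{\gamma_t}[S_3]$ and \eqref{eq:colour} holds.

By (K1), the payoff set is $(u_n+2)$-$\Pi^1_3$. So it is $\Game^2({<}\omega^2\text{-}\Pi^1_1)$ by \cite[Theorem 3.2]{I}. By Neeman \cite{N1,N2}, one of the players has a winning strategy $\sigma$ that is $\Delta^1_1$ in $M_2^\#$, hence in $z$. Write $\sigma(v)$ for its response to $v$. Whichever player $\sigma$ belongs to, if $|v|_{\alpha'}<\infty$ for all $\alpha'\leq\alpha$, then $|\sigma(v)|_\alpha<\infty$.

Let $W_Y$ be the disjoint sum of the $\alpha$-th relations of $\sigma(v)$, over all $(v,\alpha)$ with $|v|_{\alpha'}\leq\br\emptyset_Y$ for all $\alpha'\leq\alpha$. Using sharp codes for ordinals below $u_\omega$, this defines a $z$-operator. By (E3), for $\beta<\xi\in C_z$ there is $Y$ with $\beta\leq\br\emptyset_Y<\xi$. Therefore
\begin{equation}\label{eq:bound}
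\sup_{\alpha'\leq\alpha}|v|_{\alpha'}<\xi\in C_z\quad\Longrightarrow\quad|\sigma(v)|_\alpha<\xi.
\end{equation}

Given $F^+\in(C_z)^{R^+\uparrow}$, use Lemma~\ref{lem:club}(2) to extend $\|p\|\mapsto F^+(p)$ to a continuous increasing $f:u_n\to C_z$ in $\mathbb L_{\dd}[T_2]$. Play against $\sigma$ a real $v$ with $|v|_\alpha=f(\alpha)$ for all $\alpha$. By \eqref{eq:bound}, $|\sigma(v)|_\alpha<f(\alpha+1)$. So $H$ agrees with $f$ at limit ordinals, and the resulting tuple is $[F^+]^{R^+}$. Hence \eqref{eq:colour} holds of this tuple iff $\sigma$ belongs to I. This proves the claim.

Every $F\in(C_z)^{R\uparrow}$ extends to some $F^+$ as above with $L_{\gamma_t}[S_3]\prec M^-_{2,\infty}$. So all tuples in $[C_z]^{R\uparrow}$ have the same type in $M^-_{2,\infty}$. By Lemma~\ref{lem:complexity} and \cite{BK}, $C_z\in L[T_3,z]$. Its intersection with the club defining $0^{3\#}$ is therefore a club in $\mathbb L[T_3]$, and the common type is $0^{3\#}(R)$.
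\end{proof}

\begin{lemma}\label{lem:exist}
Assume $\bPi3$-determinacy. Then $0^{3\#}$ is bounded.
\end{lemma}
\begin{proof}
Put $\Gamma=0^{3\#}$, and let $Y,y,F$ be as in Definition~\ref{def:bounded}. Let $Y'$ be $\Pi^1_3$-wellfounded and universal above $t$, and agree with $Y$ below $t$. By Lemma~\ref{lem:club}(2), $F$ extends to $F'\in(C_\Gamma)^{Y'\uparrow}$. By Lemma~\ref{lem:homog}, the assignment $c_s\mapsto[F']^{Y'}_s$ generates an elementary embedding $\theta:\mathcal M_{\Gamma,Y'}\to M^-_{2,\infty}$.

The range of $\theta$ is countable. So on $\mathcal M^*_{\Gamma,Y}$ we have $\theta=\pi_{\mathcal P,\infty}\circ\theta'$, where $\mathcal P$ is a countable iterate of $M_2^\#$, $\eta$ is inaccessible in $\mathcal P$, and $\theta':\mathcal M^*_{\Gamma,Y}\to\mathcal P|\eta$ is elementary. By \eqref{eq:DJ},
\[
\pi_{\mathcal M^*_{\Gamma,Y},\infty}(c_y)\leq\pi_{\mathcal P|\eta,\infty}(\theta'(c_y))\leq\theta(c_y)=[F]^Y_y.\qedhere
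\]
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
If $\Gamma_0$ and $\Gamma_1$ are iterable, weakly remarkable, bounded blueprints, then $\Gamma_0=\Gamma_1$.
\end{lemma}
\begin{proof}
We show $\Gamma_0(R)=\Gamma_1(R)$ for finite $R$. Replacing each node of degree 0 by one of degree 1 gives a tree $R'$ with $\br\emptyset_{R'}\geq\br\emptyset_R$. By \cite[Lemma 4.67]{III}, some $\rho$ factors $(R,R',T)$ with $T$ finite. So by (B3) we may assume that $R$ has no nodes of degree 0. Let $R^+$ be $R$ followed by a node $t$ of length 1 and degree 1.

Put $z=\Gamma_0\oplus\Gamma_1$, so that $C_z\subseteq C_{\Gamma_0}\cap C_{\Gamma_1}$. Take $x$ as in Lemma~\ref{lem:club}(2). Let $e$ enumerate the club given there, and let $D$ be the set of fixed points of $e$. Choose $\vec\gamma\in[D]^{R^+\uparrow}$. By (E3), choose $Y\supseteq R^+$ with $\br r_Y=\gamma_r$ for $r\in\dom(R^+)$, and delete the nodes $>_0t$.

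The map $F(p)=e(\|p\|_{<^Y})$ belongs to $(C_z)^{Y\uparrow}$. For $r\in\dom(R^+)$, almost every point $\vec\beta\oplus_Yr$ has rank in $D$, so $[F]^Y_r=\gamma_r$. Put $Q=R^+_{\tree}(r)$. Boundedness gives
\[
c_{\Gamma_i,Q,\gamma_r}\leq\gamma_r\qquad(i=0,1).
\]

For the reverse inequality, put $\gamma^-=0$ if $r$ has length 1, and otherwise $\gamma^-=j^{Q^-,Q}_{\sup}(\gamma_{r^-})$, where $Q^-=R^+_{\tree}(r^-)$. Then $\gamma^-<\gamma_r$. Each ordinal $\xi+\omega$ with $\gamma^-\leq\xi<\gamma_r$ respects $Q$, being a possible value of a sibling of $r$ of degree 0. Since $\gamma_r$ is closed under multiplication, these ordinals form a subset of $\gamma_r$ of order type $\gamma_r$. By (E2), $c_{\Gamma_i,Q,\gamma_r}\geq\gamma_r$.

Put $\mathcal N_i=\mathcal M^*_{\Gamma_i,Y}$. We have shown that $\pi_{\mathcal N_i,\infty}(c_r)=\gamma_r$ for all $r\in\dom(R^+)$. By (E1) and comparison, one of the direct limits $(\mathcal N_0)_\infty$, $(\mathcal N_1)_\infty$ is an initial segment of the other. By (W2), their common initial segment of height $\gamma_t$, with the constants $(\gamma_r)_{r\in\dom(R)}$, satisfies both $\Gamma_0(R)$ and $\Gamma_1(R)$.
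\end{proof}

Theorem~\ref{thm:B} follows from Lemmas~\ref{lem:complexity}, \ref{lem:exist} and~\ref{lem:unique}. All three relativize to any real.

\begin{corollary}\label{cor:bold}
Assume $\bDelta2$-determinacy. The following are equivalent.
\begin{enumerate}
\item Over each real there is an iterable, weakly remarkable, bounded blueprint.
\item For each real $x$ there is an $(\omega_1,\omega_1)$-iterable $M_2^\#(x)$.
\item $\bPi3$-determinacy holds.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence of 2 and 3 is due to Neeman and Woodin \cite{N1,N2,MSW}. The implication $3\Rightarrow1$ is Theorem~\ref{thm:B}, relativized. The implication $1\Rightarrow3$ is Zhu's auxiliary game argument for \cite[Theorem 5.27]{III}, which uses only iterability and weak remarkability of the blueprint.
\end{proof}

Boundedness is not a first order axiom, and we have not been able to remove it.

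\begin{question}
Assume $\bPi3$-determinacy. Is $0^{3\#}$ the only iterable, weakly remarkable blueprint satisfying (R0)?
\end{question}

We also leave open whether $\bDelta2$-determinacy and lightface $\Pi^1_3$-determinacy together imply that $M_2^\#$ exists. This is known when there is no $\boldsymbol\Sigma^1_4$ $\omega_1$-sequence of distinct reals \cite{MSW}.

\begin{thebibliography}{99}
\bibitem{BK} H. Becker and A. S. Kechris, Sets of ordinals constructible from trees and the third Victoria Delfino problem, in \emph{Axiomatic Set Theory}, Contemp. Math. 31 (1984), 13--29.
\bibitem{Jackson} S. Jackson, Structural consequences of AD, in \emph{Handbook of Set Theory}, Springer, 2010, 1753--1876.
\bibitem{MSW} S. M\"uller, R. Schindler and W. H. Woodin, Mice with finitely many Woodin cardinals from optimal determinacy hypotheses, \emph{J. Math. Log.} 20 (2020), 1950013.
\bibitem{N1} I. Neeman, Optimal proofs of determinacy, \emph{Bull. Symbolic Logic} 1 (1995), 327--339.
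\bibitem{N2} I. Neeman, Optimal proofs of determinacy II, \emph{J. Math. Log.} 2 (2002), 227--258.
\bibitem{Steel95} J. R. Steel, $\mathrm{HOD}^{L(\mathbb R)}$ is a core model below $\Theta$, \emph{Bull. Symbolic Logic} 1 (1995), 75--84.
\bibitem{Steel10} J. R. Steel, An outline of inner model theory, in \emph{Handbook of Set Theory}, Springer, 2010, 1595--1684.
\bibitem{I} Y. Zhu, The higher sharp I: on $M_1^\#$, arXiv:1604.00481.
\bibitem{II} Y. Zhu, The higher sharp II: on $M_2^\#$, arXiv:1604.05693.
\bibitem{III} Y. Zhu, The higher sharp III: an EM blueprint of $0^{3\#}$ and the level-4 Kechris--Martin, arXiv:1706.00661.
\end{thebibliography}
\end{document}
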